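\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ri{{\rm i}}
\newcommand\Qi{{\mathbb Q}({\rm i})}
\newcommand\eps{\varepsilon}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Undecidability of the Spectrum and of the Finite Section Method for Random Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\sc Abstract.}
Let the three diagonals of a bi-infinite tridiagonal matrix be filled with independent samples from finite sets $U,V,W\subset\C$. Its spectrum is almost surely a set $\Sigma(U,V,W)$ that depends only on these sets, and determining it is a central problem in the theory of non-selfadjoint random operators. We prove that the problem is algorithmically unsolvable. There are fixed finite sets $V_0$ and $W$ of Gaussian rationals such that no algorithm decides, given one further Gaussian rational $v$, whether $0\in\Sigma(\{1\},V_0\cup\{v\},W)$. The question is exactly as hard as the halting problem. It follows that the invertibility of a tridiagonal stochastic Toeplitz operator and the applicability of the finite section method are undecidable, and that the norms of the inverses have no computable bound. Also undecidable are the uniform hyperbolicity of a finite subset of ${\rm SL}_2(\Qi)$ and the existence of a spectral gap at zero for a selfadjoint random hopping operator on a ladder. The proof encodes a computation in the intersection of two real limit sets of M\"obius maps, and then realises this intersection as the only way in which a Jacobi operator over the three sets can have a bounded null vector.
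\end{quote}

\section{Introduction and Main Results}
A {\sl Jacobi operator} over three nonempty compact sets $U,V,W\subset\C$ is a tridiagonal operator
\begin{equation}\label{eq:A}
(A\psi)_j\ =\ u_j\psi_{j-1}+v_j\psi_j+w_j\psi_{j+1},\qquad j\in\Z,
\end{equation}
with $u_j\in U$, $v_j\in V$ and $w_j\in W$. We write $A_+$ for its compression to $\N$. Suppose that all entries are independent, and that those on the three diagonals have fixed distributions with supports $U$, $V$ and $W$. Then the spectra of $A$ and $A_+$ are almost surely equal to sets $\Sigma=\Sigma(U,V,W)$ and $\Sigma_+=\Sigma_+(U,V,W)$ that depend on nothing else \cite{Dav,CL16}.

Chandler-Wilde and Lindner \cite{CL16} reduced the basic questions about these operators to the knowledge of $\Sigma$. They showed that $\Sigma_+$ is the union of $\Sigma$ and an explicit set, and that the finite section method works if and only if $0\notin\Sigma_+$. What remains is to find $\Sigma$ from $U$, $V$ and $W$, a task that they call intrinsically difficult. We prove that in general it is impossible: even for finite sets with rational real and imaginary parts, no algorithm decides whether $0\in\Sigma$.

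{\bf Related work.} The set $\Sigma$ is known explicitly for the selfadjoint Anderson model, where it is $V+[-2,2]$, and for bidiagonal matrices \cite{TCE}. Its convex hull is always known \cite{Hag}. Further inner and outer bounds are given in \cite{Dav,LR,CL16}, and in \cite{CCL13} for the Feinberg--Zee model. Chandler-Wilde, Chonchaiya and Lindner \cite{CCL24} construct computable sets that contain $\Sigma$ and converge to it; see \cite{HMT} for related algorithms for pseudospectra. Every point outside $\Sigma$ is thus eventually recognised. Our theorem shows that nothing comparable exists for the points of $\Sigma$.

The impossibility theorems of the solvability complexity index theory \cite{SCI} concern operators that are specified by infinitely many data. The spectral gap is undecidable for interacting quantum spin systems \cite{CPW,BCLP}, where the many-body state provides the memory for a computation. Here there is one particle, the input is a finite list of numbers, and the coefficients are independent, so that no pattern can be imposed on them.

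For products of matrices, Blondel and Tsitsiklis \cite{BT} proved that boundedness is undecidable in high dimension. Recently Quartz, Shevchenko, De Sterck and Liu \cite{QSDL} proved that it is undecidable whether some finite product of given $2\times2$ integer matrices is zero. The spectrum of \eqref{eq:A} is governed by a different property, the uniform hyperbolicity or domination of the transfer matrices \cite{ABY,AZ}. This concerns infinite products, and it fails as soon as a single product is elliptic. For iterated function systems, undecidable intersection problems were found by Dube \cite{Dube} and by Jolivet and Kari \cite{JK}. Their affine maps contract two coordinates at different rates, which M\"obius maps cannot do.

{\bf Pseudoergodic operators.} Let $M(U,V,W)$ be the set of all operators \eqref{eq:A}. Following Davies \cite{Dav}, an operator $A$ or $A_+$ over finite sets is {\sl pseudoergodic} if every finite Jacobi matrix over these sets occurs as a block on its diagonal. Random operators are almost surely pseudoergodic, and pseudoergodic operators have the spectra $\Sigma$ and $\Sigma_+$. Our main theorem uses one fact from their theory.

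\begin{lemma}[\cite{CL08}, see also \cite{LR}]\label{lem:favard}
We have $0\in\Sigma(U,V,W)$ if and only if $B\psi=0$ for some $B\in M(U,V,W)$ and some nonzero $\psi\in\ell^\infty(\Z)$.
\end{lemma}

{\bf Finite sections.} The {\sl finite section method} (FSM) replaces $Ax=b$ or $A_+x=b$ by its truncation to the indices $|j|\le k$ or $1\le j\le k$. It {\sl applies} if the operator is invertible, the truncations are invertible for large $k$, and their solutions converge to $x$ for every $b\in\ell^2$.

{\bf Decision problems.} Let $\Qi$ be the field of Gaussian rationals. A set is {\sl $\Pi_1$-complete} if its complement is recursively enumerable and the non-halting problem reduces to it by a computable map. Such a set is neither decidable nor recursively enumerable.

Our model of computation is Conway's {\sc Fractran}. A {\sl program} is a finite list of positive fractions $p/q$ in lowest terms. It replaces $n\in\N$ by $np/q$, using the first fraction with $q\mid n$, and repeats this step. It {\sl halts} when there is no such fraction. There is a {\sl universal} program, for which the set of non-halting inputs is $\Pi_1$-complete \cite{Con} (see also \cite[Section 2]{EGH}). A program that contains an integer never halts, so we always assume that all denominators are at least $2$.

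{\bf Main results.} For every program we construct finite sets $V_0,W\subset\Qi$, with $W$ on the unit circle, and a sequence $v(n)=v_\infty+v'y^n$ in $\Qi$ such that
\begin{equation}\label{eq:main}
0\in\Sigma\big(\{1\},\,V_0\cup\{v(n)\},\,W\big)
\quad\Longleftrightarrow\quad\text{the program does not halt on }n.
\end{equation}
This is Theorem \ref{th:main}. For a universal program it shows that membership of $0$ in $\Sigma$ is $\Pi_1$-complete, even when only one possible value of the main diagonal is allowed to vary. Applicability of the FSM is therefore undecidable too (Theorem \ref{th:undec}). We deduce that norms of inverses have no computable bound (Corollary \ref{cor:norm}), and we obtain undecidability for selfadjoint operators and for ${\rm SL}_2$ cocycles (Corollary \ref{cor:UH}).

{\bf Main techniques.} Each half of a null vector determines a point in a limit set of M\"obius maps, and the two points have to match. In the language of \cite{ABY} this is a kind of heteroclinic connection. There are three steps.

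In Section \ref{sec:sim} two finite automata generate real limit sets, and matching them simulates a program. The memory is a $2\times2$ matrix that records the relative position of two nested pieces of the sets.

The maps in that simulation contract strongly, while the transfer matrices that we can control contract weakly. In Section \ref{sec:slow} we replace each strong contraction by many turns around a loop. A small rotation pushes every path with a wrong number of turns to one side of the real line.

In Section \ref{sec:jacobi} we build the operator. Independence allows the entries to occur in any order. It also makes $M(U,V,W)$ invariant under reflection, the symmetry behind the Coburn lemma of \cite{CL16}. We use the phases of the entries to encode a directed graph, so that leaving the graph or turning back causes a definite loss. The invariant half-plane used there is the one from the parabola theorem for continued fractions \cite{SW}.

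\section{Computing with Two Limit Sets}\label{sec:sim}
Matrices act on the Riemann sphere as M\"obius maps. Put
\[
T(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
D=\begin{pmatrix}y&0\\0&1\end{pmatrix}.
\]
Direct multiplication gives
\begin{gather}
D^{-1}T(f)D=T(f/y),\qquad D^{-1}L(f)D=L(yf),\label{eq:zoom}\\
T(-\alpha)L(f)T(\alpha)=L(-1/\alpha)\,T(-\alpha^2f)\,L(1/\alpha),\qquad\alpha\ne0.\label{eq:fold}
\end{gather}
The last identity is a relative of the folding lemma for continued fractions \cite{PS}.

A {\sl move} is a pair $(\alpha,\gamma)\in\Z\times\Q$, and $\alpha$ is its {\sl digit}. To a move we attach the map
\[
\Phi_{\alpha,\gamma}\ =\ DT(\alpha)L(\gamma):\ X\mapsto y\Big(\alpha+\frac X{1+\gamma X}\Big).
\]
An {\sl automaton} $\cA$ is a finite directed graph with an initial state, whose transitions are labelled by moves. A {\sl run} is an infinite path from the initial state. Let $C_0$ exceed the moduli of all digits by at least $1$. For small $y>0$ the maps of $\cA$ send $I=[-C_0y,C_0y]$ into itself with Lipschitz constant at most $1/2$. A run with maps $\Phi_1,\Phi_2,\dots$ then has the {\sl value} $\lim_k\Phi_1\cdots\Phi_k(0)$. Let $K_\cA(y)$ be the set of all values.

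\begin{proposition}\label{prop:sim}
For every program there are automata $\cA$, $\cB$ and a number $y_0>0$ with the following property. For $0<y<y_0$ and $n\in\N$, the program does not halt on $n$ if and only if
\begin{equation}\label{eq:match}
X\ =\ T(-y^n)L(\tfrac12)\,Y\qquad\text{for some }X\in K_\cA(y),\ Y\in K_\cB(y).
\end{equation}
\end{proposition}

We first define the automata. Write $[\alpha,\gamma]$ for any number, possibly zero, of moves $(0,0)$, followed by the move $(\alpha,\gamma)$. Both automata work in rounds and return to their initial states after each round. For a fraction $p/q$ put $r=pq$, so that $r>p$. The round for this fraction is
\begin{align*}
\cA:&\quad[0,1]\ \ [1,0]^{r-1}\,[1,-1]\,[1,0]\ \ (4,-\tfrac14)\ \ \Theta_1\cdots\Theta_r,\\
\cB:&\quad[2,0]^{p-1}\,[2,-\tfrac12]\,[2,0]\ \ (4,-\tfrac14)\ \ [1,1]\,[1,-\tfrac12].
\end{align*}
Powers denote repetition, and no waiting is allowed before $(4,-\frac14)$. Here $\Theta_k=[t_k,0]$, except that
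\[
\Theta_{r-p}=[t_{r-p}+1,\,0],\qquad\Theta_r=[t_r+1,\,-1],
\]
where $t_k=-8$ if $q\mid k$ and $t_k=-16$ otherwise.

Each automaton selects the fraction by itself. It may play its first nonzero digit at step $j$ of a round only if some denominator of the program divides $j$, and it then uses the first such fraction. This requires counting only modulo the product of the denominators, so finitely many states suffice.

Now treat $y$ as an indeterminate and let the automata move simultaneously. We keep a matrix $G$, initially
\[
G_0\ =\ T(-y^n)L(\tfrac12).
\]
A step consists of the {\sl zoom} $\widehat G=D^{-1}GD$, followed by moves $(\alpha,\gamma)$ of $\cA$ and $(\beta,\delta)$ of $\cB$. The new matrix is
\begin{equation}\label{eq:step}
L(-\gamma)T(-\alpha)\ \widehat G\ T(\beta)L(\delta)\ =\ \Phi_{\alpha,\gamma}^{-1}\,G\,\Phi_{\beta,\delta}.
\end{equation}
If $\widehat G$ is polynomial in $y$ and equals $T(t)$ at $y=0$, we call $t$ the {\sl signal}. The step is {\sl legal} if $\alpha-\beta=t$.

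\begin{lemma}\label{lem:game}
After any sequence of legal steps the next signal is defined and is an integer. The sum of the moduli of the coefficients of $\widehat G$ is bounded by a constant that depends only on the program. There is an infinite sequence of legal steps if and only if the program does not halt on $n$.
\end{lemma}
\begin{proof}
We follow all legal continuations through one round, using \eqref{eq:zoom} throughout. Until a digit $4$ is due we have $\alpha\in\{0,1\}$ and $\beta\in\{0,2\}$, so the signal determines both digits.

{\bf Stage 1: a number $m$ is guessed.} The signal is $0$ at steps $1,\dots,n-1$ and $-1$ at step $n$. So the first nonzero digits must be $\alpha=1$ and $\beta=2$, at step $n$. If no fraction applies to $n$, this is impossible. Otherwise both automata select the correct fraction $p/q$. Also $\cA$ must have played $(0,1)$ at some step $n-m$, where $1\le m\le n-1$ is arbitrary. That move puts a factor $L(-1)$ on the left. At step $n$ we therefore have
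\[
\widehat G\ =\ J\,J',\qquad J=L(-y^m)T(1),\qquad J'=T(-2)L(\tfrac12y^n).
\]

{\bf Stage 2: the equation $n=qm$ is checked.} By \eqref{eq:fold},
\[
T(-1)J=\big(L(-1)T(y^m)\big)\,L(1),\qquad
J'T(2)=L(-\tfrac12)\,\big(T(-2y^n)L(\tfrac12)\big).
\]
After $m$ zooms the first bracket is $J$ again, and after $n$ zooms the second is $J'$ again. Each time, the factors $L(1)$ and $L(-\frac12)$ are left in the middle, where they combine into one factor $L(f)$.

The move $(1,-1)$ also deletes the outer factor $L(-1)$. Then $m$ zooms produce $T(1)$ in place of $J$, and the last digit $1$ removes it. In the same way $(2,-\frac12)$ and the last digit $2$ remove the right bracket.

After a zoom every factor $L(\cdot)$ is the identity at $y=0$. So the signal is the sum of a term $1$ at the steps $n+km$, $0\le k\le r$, and a term $-2$ at the steps $n+kn$, $0\le k\le p$. The digits $1$ and $2$ must be played at exactly these steps.

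If $rm<pn$, then $\cA$ must play $4$ while $\beta\in\{0,2\}$ and the signal is $0$ or $-2$. If $rm>pn$, then $\cB$ must play $4$ while $\alpha\in\{0,1\}$ and the signal is $0$ or $1$. Neither is legal. So the round continues exactly when $rm=pn$, that is, $m=n/q$. This guess is available because $q\ge2$. After step $n+rm$ we then have
\[
G=L(f),\qquad f=\sum_{k=1}^ry^{km}-\frac12\sum_{k=1}^py^{kqm}.
\]

{\bf Stage 3: the number $pm$ is stored.} The next signal is $0$ and both automata play $(4,-\frac14)$. By \eqref{eq:fold} the result is
\[
G\ =\ T(-16yf)\ =\ T\Big(\sum_{k=1}^rt_ky^{km+1}\Big).
\]
The signals $t_1,\dots,t_r$ now arrive at intervals of $m$ steps, with zeros in between. At each step $\cA$ chooses between $0$ and one digit that is at most $-7$, and $\cB$ chooses between $0$ and $1$. Again the signal determines both digits. So $\cA$ finishes $\Theta_k$ when $t_k$ arrives, which removes that term, and $\cB$ plays $1$ exactly for $k=r-p$ and $k=r$.

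At $k=r-p$ the move $(1,1)$ puts $L(1)$ on the right. At $k=r$ we therefore have $\widehat G=T(t_r)L(y^{pm})$, and the last moves give
\[
G\ =\ L(1)\,T(-1)L(y^{pm})T(1)\,L(-\tfrac12)\ =\ T(-y^{pm})L(\tfrac12).
\]
This is $G_0$ with $n$ replaced by $np/q$, and both automata are in their initial states.

Thus a round can be completed if and only if a fraction applies, and then it carries out one step of the program. No sequence of legal steps stays in one round for ever. Every $\widehat G$ above is a product of at most five factors $T(f)$ and $L(f)$, where the coefficients of each $f$ have moduli of sum at most $16r$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sim}]
Take a run of each automaton. Let $X_k$ and $Y_k$ be the values of the runs with their first $k$ moves deleted, and let $G_k$ be the matrix after $k$ steps. If the first $k$ steps are legal, and the next step has digits $\alpha,\beta$ and signal $t$, then $\widehat G_k=T(t)+O(y)$ by Lemma \ref{lem:game}. Hence
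\begin{equation}\label{eq:digits}
X_k/y=\alpha+O(y),\qquad G_k(Y_k)/y=\widehat G_k(Y_k/y)=\beta+t+O(y),
\end{equation}
with constants that depend only on the program.

If $X_0=G_0(Y_0)$, then $X_k=G_k(Y_k)$ for all $k$ by \eqref{eq:step}. For small $y$, \eqref{eq:digits} forces the integer $\alpha-\beta-t$ to vanish. By induction all steps are legal.

Conversely, if all steps are legal, then $G_k(Y_k)\in I$ by \eqref{eq:digits}. So $X_0$ and $G_0(Y_0)$ both lie in $\Phi_1\cdots\Phi_k(I)$ for every $k$, where the $\Phi_j$ are the maps of the run of $\cA$. They are therefore equal. Now apply Lemma \ref{lem:game}.
\end{proof}

\section{From Strong to Weak Contractions}\label{sec:slow}
In Section \ref{sec:jacobi} we can prescribe a graph, but its edges then carry maps close to $u\mapsto\mu u$, where $\mu<1$ is close to $1$ and depends on the graph. So we cannot obtain a strong contraction by making the graph longer. We need a graph that is independent of $y$.

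Let $\cA$ be any automaton and let $\gamma_0\in\Q$. Add a state $*$ and a transition from $*$ to the initial state, labelled $(0,\gamma_0)$. Replace each transition, from $a$ to $a'$ say, by a new vertex $\ell$ and three edges: an {\sl entry} $a'\to\ell$, a {\sl loop} $\ell\to\ell$ and an {\sl exit} $\ell\to a$. Call the resulting graph $\Gamma(\cA)$. Directions have been reversed, so that paths can end at $*$ but cannot leave it. We number the edges of a path $\dots,e_2,e_1$ from its end.

Put
\[
\Delta=\{u\in\C:\Im u>|u|^2\},\qquad\zeta(u)=L(\ri)u=\frac u{1+\ri u}.
\]
The map $\zeta$ takes the disk $\Delta$ onto the upper half-plane.

\begin{proposition}\label{prop:slow}
Let $0<\mu<1$ with $\sqrt\mu\in\Q$, and let $\Omega\subset\Delta$ be compact and nonempty. For large $N\in\N$ put $\eta=\mu^{N/2}$ and $y=\eta^2$. There are maps $g_e\in{\rm SL}_2(\Qi)$, indexed by the edges of $\Gamma(\cA)$ and tending to $u\mapsto\mu u$ as $N\to\infty$, with the following properties.

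{\bf a)} For every path $e_k,\dots,e_1$ ending at $*$, with $k\ge0$, we have $g_{e_1}\cdots g_{e_k}(\Omega)\subset\Delta$.

{\bf b)} For every infinite path ending at $*$, the limit $u=\lim_kg_{e_1}\cdots g_{e_k}(u_0)$ exists, does not depend on $u_0\in\Omega$, and satisfies $\Im\zeta(u)\ge0$. The real values of $\zeta(u)$ that occur are exactly the numbers $\eta\,L(\gamma_0)X$ with $X\in K_\cA(y)$.
\end{proposition}
\begin{proof}
Positive constants $c,C$ and implied constants do not depend on $N$ or on the path. Put $h=\log(1/y)=N\log(1/\mu)$. Since $\Qi$ is dense in the unit circle, we can choose $\omega\in[N^{-3},2N^{-3}]$ with $\mu^{\ri\omega/2}\in\Qi$. Choose $\xi\in\Qi$ with
\[
\Big|\xi-\frac{N^{-3}}{1+\ri\omega}\Big|\le\eta,
\qquad\text{and put}\qquad\nu=\mu^{1+\ri\omega},\qquad\theta=\frac{\omega h}3.
\]
Thus $\theta$ is of order $N^{-2}$, while $\eta$ is exponentially small.

For a transition labelled $(\alpha,\gamma)$ let $E=L(\eta\gamma)$, except that $E=L(\eta\gamma_0-\ri y)$ for the transition from $*$. Give its entry, loop and exit the maps
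\[
u\mapsto\nu\,(E(u)+\xi),\qquad u\mapsto\nu u,\qquad u\mapsto\eta\alpha+y\,(\nu^{1-N}u-\xi).
\]
They have matrices in ${\rm SL}_2(\Qi)$, because $\nu$ and $y$ are squares in $\Qi$. On $|u|\le2$ they are affine up to $O(\eta)$, with multipliers $\nu$, $\nu$ and $\nu e^{\ri\omega h}$. They tend to $u\mapsto\mu u$. For large $N$ they are therefore contractions of the disk $|u|\le2$, and the limits in b) exist. By an {\sl output} of a path we mean the image of a point $u_0\in\Omega$ if the path is finite, and the limit if it is infinite.

{\bf Step 1: the location of outputs.} We claim that every output of a path ending at a state lies within $O(\eta)$ of the compact set
\[
S\ =\ \{0\}\ \cup\ \big\{u:\ \theta\le\arg u\le\pi-c,\ \ \Im u-|u|^2\ge\tfrac12\theta|u|\big\}.
\]
It suffices to treat finite paths. Let $\Lambda_l$ be the product of the multipliers of $e_1,\dots,e_l$, so that $|\Lambda_l|=\mu^l$. The output is
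\[
\Lambda_ku_0\ +\sum_{l:\ e_l\text{ is an entry}}\Lambda_l\,\xi\ +\ O(\eta).
\]
The terms whose index exceeds $N/2$ have sum $O(\eta)$, and we drop them. If $1\le l\le N/2$, the number of exits among $e_1,\dots,e_l$ lies between $1$ and $l$, since $e_1$ is an exit. Hence
\[
\omega h/2\ \le\ \arg\Lambda_l\ \le\ \omega hN/2\ =\ O(1/N).
\]
Also $\arg\xi=O(\omega)$. What remains of the sum is thus a number $u_1=O(N^{-3})$ that is zero or has $\theta\le\arg u_1\le O(1/N)$.

What remains of the first term is a number $u_2$ that is zero or is $\mu^k$ times a point of a fixed compact subset of $\Delta$. So $\Im u_2-|u_2|^2\ge c|u_2|$, and in particular $c\le\arg u_2\le\pi-c$ if $u_2\ne0$. Finally,
\[
\Im(u_1+u_2)-|u_1+u_2|^2\ \ge\ (\sin\theta-|u_1|)|u_1|+(c-2|u_1|)|u_2|\ \ge\ \tfrac12\theta\,|u_1+u_2|.
\]
Thus $u_1+u_2\in S$, as claimed.

{\bf Step 2: wrong numbers of loops.} Cut a path at the states that it visits, and call the pieces {\sl passages}. A passage is {\sl regular} if it consists of an entry, exactly $N-2$ loops and an exit. Put $F(u)=\nu(u+\xi)-\xi$. An entry, $N-2+j$ loops and an exit compose to
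\begin{equation}\label{eq:passage}
u\ \mapsto\ \eta\alpha+y\,F^j(\tilde u),\qquad\tilde u=E(u).
\end{equation}
Two other passages can occur at the beginning of a path. One has infinitely many loops, and is the case $j=\infty$, with $F^\infty=-\xi$. The other starts at a vertex $\ell$ with a point $u_0\in\Omega$. Its output has the form \eqref{eq:passage} with $\tilde u=u_0-\xi\in S$ and $j\ge1-N$. In all cases Step 1 gives $\tilde u=u'+O(\eta)$ with $u'\in S$.

Put $s=\mu^j\in[0,1/y]$. We claim that every passage that is not regular satisfies
\begin{equation}\label{eq:loss}
\Im F^j(\tilde u)\ \ge\ cN^{-6}(1+s),\qquad|F^j(\tilde u)|\ \le\ C(1+s).
\end{equation}
The second bound is clear. So is the first if $j=0$, for then $\tilde u=u_0-\xi$. For $j\ne0$ write
\[
F^j(\tilde u)\ =\ s^{1+\ri\omega}u'\ +\ N^{-3}\int_1^st^{\ri\omega}\,dt\ +\ O\big(\eta(1+s)\big).
\]
If $s\ge y^{1/3}$, then $-\theta\le\omega\log s\le3\theta$, so the first term has nonnegative imaginary part. If $s<y^{1/3}$, that term is $O(y^{1/3})$. The imaginary part of the integral satisfies
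\[
\int_1^s\sin(\omega\log t)\,dt\ \ge\
\begin{cases}
\frac12\omega\,(s\log s-s+1),&1/\mu\le s\le1/y,\\[1mm]
\omega\int_\mu^1\log(1/t)\,dt-O(\omega^3),&0\le s\le\mu,
\end{cases}
\]
where the second line uses $\sin x\ge x-x^3/6$ for $x\ge0$. Both bounds are at least $c\omega(1+s)$. This proves \eqref{eq:loss}.

{\bf Step 3: signs.} First consider paths that end at a state other than $*$. A regular passage is a real M\"obius map with positive determinant, so it preserves the sign of $\Im u$. Any other passage has an output with $\Im u>0$, by \eqref{eq:loss}. Hence outputs of finite paths have $\Im u>0$, and outputs of infinite paths have $\Im u\ge0$. In the latter case equality holds if and only if all passages are regular.

In the variable $X=\eta u$, a regular passage is exactly $\Phi_{\alpha,\gamma}$. So the real outputs at the initial state are the numbers $X/\eta$ with $X\in K_\cA(y)$.

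Now let $u$ be an output at $*$. If the last passage is regular and starts from $\hat u$, then $L(\ri)D=DL(\ri y)$ gives
\[
\zeta(u)\ =\ DL(\eta\gamma_0)\,\hat u.
\]
So $\Im\zeta(u)$ has the sign of $\Im\hat u$, and $\hat u=X/\eta$ gives $\zeta(u)=\eta L(\gamma_0)X$.

If the last passage is not regular, then $u=yF^j(\tilde u)$, because its digit is $0$. If $|u|\le\eta^{1/2}$, then \eqref{eq:loss} gives $|u|^2\le C\eta^{1/2}y(1+s)<\Im u$. If $|u|>\eta^{1/2}$, then Step 1 gives $\Im u-|u|^2\ge\frac12\theta\eta^{1/2}-O(\eta)>0$. In both cases $u\in\Delta$. This proves a) and b).
\end{proof}

\section{Spectra of Pseudoergodic Operators}\label{sec:jacobi}
\begin{theorem}\label{th:main}
For every program there are finite sets $V_0,W\subset\Qi$, numbers $v_\infty,v'\in\Qi$ and a rational $y\in(0,1)$ such that \eqref{eq:main} holds for all $n\in\N$, with $v(n)=v_\infty+v'y^n$. Every element of $W$ has modulus $1$ and is a square in $\Qi$.
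\end{theorem}

The proof takes up this section. We choose, in this order, a graph, its phases, a number $\tau$, a bound $\eps$, a number $R$ and an integer $N$. None of these choices depends on $n$.

\subsection{Encoding a directed graph in phases}
Take $\cA$ and $\cB$ from Proposition \ref{prop:sim}. Let $\cB'$ be $\cB$ with each move $(\beta,\delta)$ replaced by $(-\beta,-\delta)$, so that $K_{\cB'}(y)=-K_\cB(y)$. Join $\Gamma(\cA)$ and $\Gamma(\cB')$ by identifying their vertices $*$. Divide each edge into four directed {\sl bonds} by inserting three {\sl inner} vertices. Give these bonds the signs $+,-,+,-$ in $\Gamma(\cA)$ and $-,+,-,+$ in $\Gamma(\cB')$.

At every vertex other than $*$, the incoming bonds have one sign and the outgoing bonds have the other. At $*$ there are just two bonds, which are both incoming and have opposite signs. This has the following consequence.

\begin{itemize}
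\item[($\dagger$)] Suppose that a walk in the underlying undirected graph has alternating signs and visits $*$. Then it does so only once, and each of its two halves, read towards $*$, is a directed path. If both halves are nontrivial, one lies in $\Gamma(\cA)$ and the other in $\Gamma(\cB')$.
\end{itemize}

Number the vertices $a=1,2,\dots$ and put
\[
\varphi_a\ =\ \Big(\frac{3+4\ri}5\Big)^{2^a}.
\]
Since $(3+4\ri)/5$ is not a root of unity, the product $\varphi_a\varphi_{a'}$ determines the unordered pair $a,a'$, also when $a=a'$. Choose a rational $\tau>0$ such that $\rho=\sqrt{1+\tau^2}$ is rational and $4\arctan\tau$ is less than the angle between any two different products. Put
\[
b=1+\ri\tau,\qquad c_+=b^2,\qquad c_-=\bar b^{\,2}.
\]
For small numbers $\kappa_a\in\Qi$, to be chosen below, let
\begin{equation}\label{eq:VW}
\begin{aligned}
V&=\{\varphi_a(2+\kappa_a)/\rho:\ a\text{ is a vertex}\},\\
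W&=\{c_\pm\varphi_a\varphi_{a'}/\rho^2:\ \text{a bond of sign $\pm$ joins $a$ and $a'$}\}.
\end{aligned}
\end{equation}
The elements of $W$ are squares of modulus $1$.

An operator $B\in M(\{1\},V,W)$ is given by an arbitrary sequence of vertices $a_j$, which determine the $v_j$, and an arbitrary sequence of bonds, which determine the $w_j$. Put
\[
c_j\ =\ \frac{\rho^2w_j}{\varphi_{a_j}\varphi_{a_{j+1}}}.
\]
These numbers take finitely many values, all of modulus $1+\tau^2$. If the $j$th bond joins $a_j$ and $a_{j+1}$, then $c_j=c_\pm$ according to its sign. Otherwise $|\arg c_j|>2\arctan\tau$, and so $\Re c_j<1-\tau^2$.

We call $j$ a {\sl defect} unless $\{c_{j-1},c_j\}=\{c_+,c_-\}$. If $l-k\ge2$ and there is no defect strictly between $k$ and $l$, then $a_k,\dots,a_l$ is a walk with alternating signs.

A {\sl solution} will mean a nonzero sequence $\psi$, not necessarily bounded, with $B\psi=0$. Define points of the Riemann sphere by
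\[
z_j^-=1+\frac{\rho\,\psi_{j-1}}{\varphi_{a_j}\psi_j},\qquad
z_j^+=1+\frac{\rho\,w_j\psi_{j+1}}{\varphi_{a_j}\psi_j}.
\]
If $\psi_j=0$, both are $\infty$. Otherwise the equation $(B\psi)_j=0$ reads
\begin{equation}\label{eq:site}
z_j^-+z_j^++\kappa_{a_j}\ =\ 0.
\end{equation}
Since $(1-z_j^+)(1-z_{j+1}^-)=c_j$, we obtain the recursions
\begin{equation}\label{eq:rec}
z_{j+1}^-=f_{c_j,\kappa_{a_j}}(z_j^-),\qquad
z_j^+=f_{c_j,\kappa_{a_{j+1}}}(z_{j+1}^+),\qquad
f_{c,\kappa}(z)=1-\frac c{1+\kappa+z}.
\end{equation}
Reversing the direction of $\Z$ exchanges the two recursions. The transfer matrices of $B$ have determinants of modulus $1$. Consequently, if $\psi_k,\psi_l\ne0$, the M\"obius map that carries $z_k^-$ to $z_l^-$ satisfies
\begin{equation}\label{eq:deriv}
\Big|\frac{dz_l^-}{dz_k^-}\Big|\ =\ \Big|\frac{\psi_k}{\psi_l}\Big|^2.
\end{equation}

Let $H$ be the open right half-plane and $\overline H$ its closure in the sphere. The set $f_{c,0}(\overline H)$ is the closed disk with centre $1-c/2$ and radius $|c|/2$. The least real part on it is $1-(\Re c+|c|)/2$. So for $c_j\ne c_\pm$ this disk lies in $H$. For $c_\pm$ it lies in $H$ except for the one point
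\begin{equation}\label{eq:contact}
f_{c_\pm,0}(\pm\ri\tau)\ =\ \mp\ri\tau.
\end{equation}

\begin{lemma}\label{lem:defect}
There are closed disks $Z_0,Z$ with $Z_0\subset\operatorname{int}Z$, a compact set $Z_1\supset Z$ and a number $\eps>0$ with $\Re z>\eps$ on $Z_1$, such that the following hold whenever all $|\kappa_a|\le\eps$.

{\bf a)} Up to three steps of either recursion \eqref{eq:rec} take $Z$ into $Z_1$.

{\bf b)} At a defect $j$, every solution satisfies
\[
\big(z_{j-1}^+\in Z\ \text{ or }\ z_{j+1}^-\in Z_0\big)\qquad\text{and}\qquad
\big(z_{j+1}^-\in Z\ \text{ or }\ z_{j-1}^+\in Z_0\big).
\]
\end{lemma}
\begin{proof}
First let all $\kappa_a=0$. Consider the finitely many maps $g=f_{c',0}f_{c,0}$, where $c,c'$ are possible values of $c_j$ and $\{c,c'\}\ne\{c_+,c_-\}$. Each takes $\overline H$ into $H$. This is clear if $c$ or $c'$ differs from $c_\pm$, and it follows from \eqref{eq:contact} if $c=c'=c_\pm$.

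Choose a closed disk $Z_0\subset H$ whose interior contains all the sets $g(\overline H)$. Each set $\{-z:g(z)\notin\operatorname{int}Z_0\}$ is then a compact subset of $H$. Choose a closed disk $Z\subset H$ whose interior contains these sets and $Z_0$. Every point $z$ of the sphere now satisfies $-z\in\operatorname{int}Z$ or $g(z)\in\operatorname{int}Z_0$. By compactness this remains true when the two maps $z\mapsto-z$ and $g$ are perturbed slightly. Taking $z=z_{j-1}^-$ or $z=z_{j+1}^+$ gives b) for small $\eps$.

Finally, let $Z_1\subset H$ be a compact neighbourhood of $Z$ and of its images under up to three maps $f_{c,0}$, and decrease $\eps$.
\end{proof}

\subsection{The choice of the main diagonal}
For rational $R>1$ put
\begin{gather*}
d=bR+\bar b/R,\qquad\kappa=d-2,\qquad\sigma=\rho^2(R^2-R^{-2})/\bar d,\\
x=1-\bar b/R,\qquad x'=\sigma-\kappa-x.
\end{gather*}
Then $\Re\kappa=R+R^{-1}-2>0$. Consider
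\[
P=f_{c_-,\bar\kappa}\,f_{c_+,\kappa},\qquad P'=f_{c_+,\bar\kappa}\,f_{c_-,\kappa}.
\]
In the variable $m=1-z$, the map $f_{c,\kappa}$ is $m\mapsto c/(d-m)$. The two steps of $P$ act on two particular points by
\[
\bar b/R\ \mapsto\ b/R\ \mapsto\ \bar b/R,\qquad\quad
\bar bRd/\bar d\ \mapsto\ bR\bar d/d\ \mapsto\ \bar bRd/\bar d.
\]
Thus $P$ has the fixed points $z=x$ and $z=x-\sigma$, and its derivative at $x$ is $R^{-4}$. The involution $z\mapsto-\kappa-z$ conjugates $P^{-1}$ to $P'$. So $P'$ has the fixed points $x'$ and $x'-\sigma$, and its derivative at $x'$ is $R^{-4}$.

On $\Gamma(\cA)$ we use the coordinates
\[
u=\frac{\ri\,(z-x)}{z-x+\sigma},\qquad\zeta=\zeta(u)=\frac{\ri\,(z-x)}\sigma.
\]
On $\Gamma(\cB')$ we use $u'$ and $\zeta'$, defined in the same way with $x'$ in place of $x$. In the coordinates $u$ and $u'$, the maps $P\circ P$ and $P'\circ P'$ are both multiplication by $\mu=R^{-8}$.

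As $R\downarrow1$ we have $\kappa\to0$, $\sigma\to0$, $\arg\sigma\to0$, $x\to\ri\tau$ and $x'\to-\ri\tau$. We can therefore fix $R$ so that
\[
|\kappa|+2|\sigma|<\eps,\qquad\Im\zeta>0\ \text{ and }\ \Im\zeta'>0\ \text{ on }Z_1.
\]
Then $\Omega=u(Z_1)\cup u'(Z_1)$ is a compact subset of $\Delta$. Apply Proposition \ref{prop:slow} with this $\mu$ and $\Omega$ and a common $N$: to $\cA$ with $\gamma_0=0$, and to $\cB'$ with $\gamma_0=-\frac12$.

Put $\kappa_a=\kappa$ at all vertices other than $*$ and the inner vertices. To a bond of sign $\pm$ that starts at $a$ we attach the map $f_{c_\pm,\kappa_a}$. Both recursions \eqref{eq:rec} use this map when they follow the bond in its direction.

\begin{lemma}\label{lem:realise}
For large $N$ there are values $\kappa_a\in\Qi$ at the inner vertices, with $\Re\kappa_a>0$ and $|\kappa_a|\le\eps$, such that the four maps along each edge $e$ compose to $g_e$ in the coordinate $u$ or $u'$.
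\end{lemma}
\begin{proof}
Denote the constants of the four bonds by $c_1,\dots,c_4$, and the values of $2+\kappa_a$ at the inner vertices by $d_1,d_2,d_3$. In the variable $m$ the composition is $m\mapsto c_4/Q(c_1/(d-m))$, where, since $c_2c_3=\rho^4$,
\[
Q(m)\ =\ d_3-\cfrac{c_3}{d_2-\cfrac{c_2}{d_1-m}}\ =\ \Big(d_3-\frac{c_3}{d_2}\Big)-\frac{(\rho^2/d_2)^2}{(d_1-c_2/d_2)-m}.
\]
For $(d_1,d_2,d_3)=(\bar d,d,\bar d)$ the composition is $P\circ P$ or $P'\circ P'$, which is the limit of $g_e$ as $N\to\infty$.

Every M\"obius map near the corresponding $Q$ has the form $m\mapsto s_1-s_2^2/(s_3-m)$ with nearby values of $s_1,s_2,s_3$. These determine $d_2$, $d_3$ and $d_1$ by rational formulas. So $g_e$ is obtained for values that tend to $(\bar d,d,\bar d)$, which gives the two inequalities.

The two outer maps have determinants $-c_4$ and $c_1$, which are squares in $\Qi$. Hence the required $Q$ has a matrix in ${\rm SL}_2(\Qi)$. The form above has determinant $-s_2^2$, so $s_1,s_2,s_3\in\Qi$.
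\end{proof}

Fix such an $N$, so large that also $y=\mu^N<y_0$. The input $n$ enters only through
\[
\kappa_*\ =\ \kappa-\sigma-\ri\sigma\eta\,y^n.
\]
We have $|\kappa_*|\le\eps$, and the set $V$ in \eqref{eq:VW} has the form required in Theorem \ref{th:main}.

Suppose that $a_j=*$. Express one of $z_j^-,z_j^+$ in the coordinate $\zeta$ and the other in the coordinate $\zeta'$. Since $x+x'=\sigma-\kappa$, equation \eqref{eq:site} becomes
\begin{equation}\label{eq:wall}
\zeta+\zeta'\ =\ -\eta\,y^n.
\end{equation}
The real values in Proposition \ref{prop:slow} b) are $\zeta=\eta X$ and $\zeta'=-\eta L(\frac12)Y$, with $X\in K_\cA(y)$ and $Y\in K_\cB(y)$. For these values \eqref{eq:wall} is exactly \eqref{eq:match}.

\subsection{Bounded solutions}
\begin{lemma}\label{lem:half}
Suppose that $a_j\ne*$ for all $j<k$. Up to a factor, exactly one solution is bounded at $-\infty$. For this solution $z_k^-\in H$, and $z_k^-$ is the limit, as $j\to-\infty$, of the images of any fixed $z\in H$ under the steps \eqref{eq:rec} from $j$ to $k$. The corresponding statement holds at $+\infty$.
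\end{lemma}
\begin{proof}
For $a\ne*$ we have $\Re\kappa_a>0$. So all the steps map $H$ into one compact subset of $H$, and they contract its hyperbolic metric uniformly. The limits therefore exist at every position up to $k$, and they satisfy the recursion. They define a solution $\psi$, and \eqref{eq:deriv} shows that $\psi_j\to0$ as $j\to-\infty$.

If $\chi$ is another solution, then $|\psi_{j-1}\chi_j-\psi_j\chi_{j-1}|$ is constant, because $|w_j|=1$. If $\chi$ is bounded at $-\infty$, the constant is zero and $\chi$ is a multiple of $\psi$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Suppose that the program halts on $n$. Let $[k,l]$ be a nonempty finite or infinite interval of $\Z$ with no defect strictly between its ends. Then no solution satisfies both of the following conditions:
\begin{itemize}\itemsep0mm
\item[(i)] $z_k^-\in Z$ if $k$ is finite, and $\psi$ is bounded at $-\infty$ if $k=-\infty$;
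\item[(ii)] $z_l^+\in Z$ if $l$ is finite, and $\psi$ is bounded at $+\infty$ if $l=+\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that both hold. If $l-k\le1$, then $z_l^-$ and $z_l^+$ lie in $Z_1$, which contradicts \eqref{eq:site}. So we may assume that the $a_j$, $j\in[k,l]$, form a walk with alternating signs.

If the walk avoids $*$, then $z_j^-$, $z_j^+$ and $\kappa_{a_j}$ all lie in $H$ for $j\in[k,l]$. (At an infinite end we use Lemma \ref{lem:half}.) This again contradicts \eqref{eq:site}.

So let $a_j=*$. By ($\dagger$), the values $z_j^-$ and $z_j^+$ are obtained along directed paths ending at $*$, one in each of the two graphs. A path of length zero is assigned to the graph that the other path does not use.

A finite path reaches a vertex that is not inner within three steps, with a value in $Z_1$. By Lemma \ref{lem:realise} and Proposition \ref{prop:slow} a), its final value $\zeta$ or $\zeta'$ has positive imaginary part. For an infinite path, Lemma \ref{lem:half} shows that the final value is finite and is the one described in Proposition \ref{prop:slow} b).

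Thus $\Im\zeta\ge0$ and $\Im\zeta'\ge0$. By \eqref{eq:wall} both numbers are real. So both paths are infinite and \eqref{eq:match} holds, contrary to Proposition \ref{prop:sim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the program does not halt on $n$. By Propositions \ref{prop:sim} and \ref{prop:slow} there are infinite paths ending at $*$, one in each graph, whose values satisfy \eqref{eq:wall}. Write their vertices and bonds to the left and to the right of $a_0=*$. This defines $B\in M(\{1\},V,W)$. Take the two solutions from Lemma \ref{lem:half}, normalise them by $\psi_0=1$, and join their bounded halves. The equation at $0$ holds by \eqref{eq:wall}. Lemma \ref{lem:favard} gives $0\in\Sigma$.

Now suppose that the program halts on $n$, and that some $B\in M(\{1\},V,W)$ has a bounded solution $\psi$. By Lemma \ref{lem:stretch}, applied to $\Z$, there is a defect $j_0$. By Lemma \ref{lem:defect} b), we have $z_{j_0+1}^-\in Z$ or $z_{j_0-1}^+\in Z$. The two cases are symmetric, so we assume the first and put $k_0=j_0+1$.

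Lemma \ref{lem:stretch}, applied to $[k_0,\infty)$, shows that there is a first defect $j_1>k_0$. Put $k_1=j_1+1$. Now consider {\em any} solution with $z_{k_0}^-\in Z$. Lemma \ref{lem:stretch}, applied to $[k_0,j_1-1]$, gives $z_{j_1-1}^+\notin Z$. So $z_{k_1}^-\in Z_0$ by Lemma \ref{lem:defect} b). Hence the M\"obius map from position $k_0$ to position $k_1$ takes the whole of $Z$ into $Z_0$.

Repeating this argument, we get $k_0<k_1<k_2<\cdots$ such that each map from $k_i$ to $k_{i+1}$ takes $Z$ into $Z_0$. These maps contract the hyperbolic metric of $\operatorname{int}Z$ uniformly. So the derivative of the map from $k_1$ to $k_i$, at the point $z_{k_1}^-\in Z_0$ belonging to $\psi$, tends to zero. By \eqref{eq:deriv}, $|\psi_{k_i}|\to\infty$. This is a contradiction, and Lemma \ref{lem:favard} gives $0\notin\Sigma$.
\end{proof}

\section{The Finite Section Method and Norms of Inverses}
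We begin with the upper bound on the complexity. It can also be read off from the inclusion sets of \cite{CCL24}.

\begin{lemma}\label{lem:re}
The triples of finite sets $U,V,W\subset\Qi$ with $0\notin\Sigma(U,V,W)$ form a recursively enumerable set.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:favard} and compactness, $0\in\Sigma$ if and only if the following holds for every $k$: for some choice of entries, the equations $(B\psi)_j=0$, $|j|\le k$, have a solution with $\psi_0=1$ and $|\psi_j|\le2$ for $|j|\le k+1$. For each $k$ this is decidable, by Tarski's decision procedure for the real field.
\end{proof}

From now on let $V_0$ and $W$ be the sets of Theorem \ref{th:main} for a universal program. For $v\in\Qi$, let $A(v)$ and $A_+(v)$ be bi-infinite and semi-infinite pseudoergodic operators over $\{1\}$, $V_0\cup\{v\}$ and $W$.

\begin{theorem}\label{th:undec}
The set of $v\in\Qi$ with $0\in\Sigma(\{1\},V_0\cup\{v\},W)$ is $\Pi_1$-complete. No algorithm decides, given $v$, any of the following equivalent properties:
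\begin{itemize}\itemsep0mm
\item[(a)] $A(v)$ is invertible;
\item[(b)] $A_+(v)$ is Fredholm;
\item[(c)] $A_+(v)$ is invertible;
\item[(d)] the FSM applies to $A(v)$;
\item[(e)] the FSM applies to $A_+(v)$;
\item[(f)] all finite Jacobi matrices over the three sets are invertible, with uniformly bounded inverses.
\end{itemize}
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{th:main} and Lemma \ref{lem:re}. The equivalences come from \cite{CL16}. Proposition 2.1 there says that (a) and (b) are equivalent. Theorem 3.1 and Proposition 4.10 there say that (c)--(f) are equivalent. Theorem 2.7 there gives $\Sigma_+=\Sigma$ whenever $\min_W|w|\le\max_U|u|$ and $\min_U|u|\le\max_W|w|$. In our case all these moduli are $1$, so (a) and (c) are equivalent.
\end{proof}

Even when the FSM is known to apply, its stability constant cannot be bounded in advance by a computable function.

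\begin{corollary}\label{cor:norm}
There is no computable function $M:\Qi\to\N$ such that $\|A(v)^{-1}\|_2\le M(v)$ whenever $A(v)$ is invertible.
\end{corollary}
\begin{proof}
By \cite[Proposition 4.10]{CL16}, the supremum of $\|F^{-1}\|_2$ over the finite Jacobi matrices $F$ in (f) equals $\|A(v)^{-1}\|_2$ if (a)--(f) hold. Otherwise it is infinite, where we put $\|F^{-1}\|_2=\infty$ for singular $F$. If $M$ existed, then $0\in\Sigma$ would hold exactly when some $F$ has a singular value less than $1/M(v)$. This is a recursively enumerable condition, which contradicts Theorem \ref{th:undec}.
\end{proof}

A finite subset of ${\rm SL}_2(\C)$ is {\sl uniformly hyperbolic} if there are $c>0$ and $\lambda>1$ such that every product of $k$ of its elements has norm at least $c\lambda^k$.

\begin{corollary}\label{cor:UH}
{\bf a)} It is undecidable, given $v$, whether the selfadjoint nearest-neighbour operator
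\[
\begin{pmatrix}0&A(v)\\A(v)^*&0\end{pmatrix}\quad\text{on }\ell^2(\Z,\C^2)
\]
has a spectral gap containing $0$.

{\bf b)} It is undecidable whether a finite subset of ${\rm SL}_2(\Qi)$ is uniformly hyperbolic, even for subsets whose size is bounded by a fixed constant.
\end{corollary}
\begin{proof}
The operator in a) is invertible if and only if $A(v)$ is. For b), consider the matrices
\[
w^{-1/2}\begin{pmatrix}-\tilde v&-1\\w&0\end{pmatrix}\in{\rm SL}_2(\Qi),\qquad\tilde v\in V_0\cup\{v\},\quad w\in W.
\]
Up to factors of modulus $1$ they are the transfer matrices of \eqref{eq:A}. A finite subset of ${\rm SL}_2(\C)$ is uniformly hyperbolic if and only if no nonzero vector has a bounded orbit under a bi-infinite sequence of its elements (see, e.g., \cite{DFLY}). By Lemma \ref{lem:favard}, this is property (a) of Theorem \ref{th:undec}.
\end{proof}

\begin{remark}{\bf -- lower bounds on the spectrum.}
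Points of $\Sigma$ are usually found by exhibiting a special operator in $M(U,V,W)$, for instance a periodic one. By Theorem \ref{th:undec}, every effectively listed family of decidable sufficient conditions for $0\in\Sigma$ misses infinitely many of the $v$ for which $0\in\Sigma$.
\end{remark}

\begin{remark}{\bf -- what is not covered.}
Our results concern the membership of a given point. They do not exclude an algorithm that approximates $\Sigma$ in the Hausdorff metric with a guaranteed error. Also, the proof needs the phases in $W$, and we do not know whether Theorem \ref{th:undec} has a counterpart for the complex Anderson model $U=W=\{1\}$.
\end{remark}

\end{document}
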